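# CPT, Supersymmetry and Cancellations: Soft Leptogenesis to All Orders in the Plasma Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbrecht and Ramsey-Musolf showed that the leading sources of non-resonant soft leptogenesis cancel at finite temperature, and left open the contribution from sneutrino mixing. We treat both contributions to all orders in the couplings of the MSSM plasma, with arbitrary CP-violating phases. At second order in the singlet couplings, the charge produced in any time interval is fixed by the CPT-odd part of the unperturbed state. It therefore vanishes, flavour by flavour, for every stationary CPT-symmetric state, thermal or not. Sneutrino mixing does produce asymmetries, but these obey $\sum_\alpha|\varepsilon_\alpha|\le\gamma/(2\sqrt{\gamma^2+w^2})$, where $\gamma$ is the mean damping rate and $w$ the oscillation frequency. In the mixing source, supersymmetry cancels the thermal corrections of order $T^2/M^2$, apart from a possible hypercharge $D$-term of fifth order in the couplings. We calculate the leading power correction that remains, which is of order $g^2T^4/M^4$.

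## I. Introduction

In soft leptogenesis [1–4], the CP violation needed for the baryon asymmetry comes from the soft supersymmetry-breaking terms of the MSSM extended by singlet neutrinos. One generation of singlets suffices. The original mechanism uses the mixing of two almost degenerate sneutrinos. It was later proposed that gaugino vertex corrections provide a non-resonant alternative, which could operate near the electroweak scale [3,5].

Garbrecht and Ramsey-Musolf [6] examined this proposal in the Closed Time Path (CTP) formalism. They found that the asymmetries cancel once quantum statistics is applied to internal as well as external lines. Their calculation covers the two-loop self-energies of order $Y^2g_1^2$, where $Y$ is the singlet Yukawa coupling, and uses tree-level propagators.

Two questions arise. The first is whether the cancellation survives in an interacting plasma. Gauge corrections are far larger than corrections of relative order $Y^2$, so even a high-order remainder could dominate the asymmetry. The second is how large the mixing contribution can be. This contribution is itself a small difference between fermionic and bosonic channels, and is therefore sensitive to thermal corrections.

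Several results bear on these questions. In the vacuum, the Nanopoulos–Weinberg theorem [7] forbids a decay asymmetry at second order in the charge-violating coupling. Hook [8] extended it to charge transfer between two sectors that are each in equilibrium. His argument holds to all orders within each sector, and so anticipates the answer to the first question. However, it assumes Boltzmann equations and a subtracted $S$-matrix that obeys unitarity relations modified by statistical factors. Diagrammatic versions of such relations are developed in Ref. [9]. Kinetic equations valid to all orders in the plasma couplings are known for sterile neutrinos in the Standard Model, whose own CP violation is neglected [10]. For sneutrino mixing, Ref. [11] gives the one-loop asymmetry with the statistical factors of the internal lines included.

We go beyond these results in three steps.

1. We derive an operator identity for the charge produced at second order, Eq. (12). It needs neither quasiparticles nor equilibrium, and it holds at finite times. It implies the cancellation of Ref. [6] to all orders, and it also gives the remainder for states in which the cancellation fails.
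2. We express the mixing asymmetry through exact spectral functions and prove the bound (24). It holds for any phases and any flavour structure of the trilinear terms.
3. We exhibit a further cancellation in the mixing source at $T\ll M$ and calculate its leading power correction, Eq. (31). Here we build on two ideas of Caron-Huot: leading thermal corrections at high energies respect supersymmetry [12], and power corrections to spectral functions follow from anomalous dimensions [13].

Section II sets up the model and the kinetic equations. Sections III, IV and V contain the three steps. Section VI relates them to the subtraction of real intermediate states (RIS) and states which mechanisms remain possible. We conclude in Section VII.

## II. Kinetic Equations in a CP-Violating Plasma

The superpotential and the soft terms of the singlet are

$$
W=W_{\rm MSSM}+\tfrac12MN^2+\sum_\alpha Y_\alpha N\Phi_\alpha,\qquad \Phi_\alpha=L_\alpha H_u, \tag{1}
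$$

$$
-\mathcal L_{\rm soft}\supset\widetilde M^2|\widetilde N|^2+\Big(\tfrac12BM\widetilde N^2+\sum_\alpha A_\alpha\widetilde NX_\alpha+{\rm h.c.}\Big). \tag{2}
$$

Here $X_\alpha=\widetilde\ell_\alpha H_u$ is the lowest component of the gauge-invariant chiral superfield $\Phi_\alpha$. Its highest component $F_\alpha$ consists of $-\ell_\alpha\widetilde H_u$ and of terms containing the auxiliary fields of $L_\alpha$ and $H_u$. We choose $M$ and $B$ real and count $A_\alpha$ as being of order $Y$. All MSSM phases are arbitrary.

The interactions linear in the sneutrino are

$$
\mathcal L\supset\sum_\alpha(\widetilde N\mathcal A_\alpha+\widetilde N^*\mathcal B_\alpha)+{\rm h.c.},\qquad
\mathcal A_\alpha=Y_\alpha F_\alpha-A_\alpha X_\alpha,\qquad \mathcal B_\alpha=-MY_\alpha X_\alpha. \tag{3}
$$

Write $\widetilde N=(\widetilde N_1+i\widetilde N_2)/\sqrt2$. The real fields $\widetilde N_{1,2}$ have squared masses $M^2+\widetilde M^2\pm BM$. They couple to $\sum_\alpha(O_{r\alpha}+O_{r\alpha}^\dagger)$, where

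$$
O_{1\alpha}=\frac{\mathcal A_\alpha+\mathcal B_\alpha}{\sqrt2},\qquad O_{2\alpha}=i\,\frac{\mathcal A_\alpha-\mathcal B_\alpha}{\sqrt2}. \tag{4}
$$

We split the Hamiltonian as $H=H_0+V$. The part $H_0$ comprises the free singlets and the fully interacting MSSM, while $V$ contains all terms with $Y_\alpha$ or $A_\alpha$. Let $Q_\alpha$ be the lepton number of flavour $\alpha$, sleptons included, minus one third of the baryon number. The singlets are assigned zero charge. These charges are anomaly free and commute with $H_0$. If the MSSM soft terms violate lepton flavour, only their sum is kept and the index $\alpha$ is dropped.

The antiunitary CPT operator $\Theta$ satisfies

$$
\Theta H_0\Theta^{-1}=H_0,\qquad \Theta V\Theta^{-1}=V,\qquad \Theta Q_\alpha\Theta^{-1}=-Q_\alpha. \tag{5}
$$

Traces are taken in a finite volume with a CPT-invariant regulator.

Let $a_r(\mathbf k)$ annihilate a singlet of energy $\omega$, where $r$ labels the two sneutrinos and the two neutrino helicities. At first order in $Y$,

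$$
V=\sum_{\mathbf k,r,\alpha}\big[(J^+_{r\alpha}+J^-_{r\alpha})a_r+{\rm h.c.}\big], \tag{6}
$$

where the MSSM operators $J^\pm_{r\alpha}$ change $Q_\alpha$ by $\pm1$. For a plasma with temperature $T$ and chemical potentials $\mu_\alpha$, we define the rate matrices

$$
(\Gamma^\pm_\alpha)_{rs}=\int dt\,e^{i\omega t}\big\langle[J_{r\alpha}^{\pm\dagger}(t),J^\pm_{s\alpha}(0)\}\big\rangle_\mu. \tag{7}
$$

The bracket is a commutator for sneutrinos and an anticommutator for neutrinos. These correlators are exact in the MSSM couplings.

The distributions $f_{rs}=\langle a_s^\dagger a_r\rangle$ and the charge densities $q_\alpha$ evolve according to

$$
\dot f=-i[\Omega,f]-\frac12\sum_{\alpha,\pm}\big\{\Gamma_\alpha^\pm,\,f-f^{\rm eq}(\omega\mp\mu_\alpha)\big\}, \tag{8a}
$$

$$
\dot q_\alpha=\int\frac{d^3k}{(2\pi)^3}\sum_\pm\pm\,{\rm tr}\big[\Gamma^\pm_\alpha\big(f-f^{\rm eq}(\omega\mp\mu_\alpha)\big)\big]. \tag{8b}
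$$

Here $\Omega$ is the energy matrix, including its dispersive correction, and $f^{\rm eq}$ is the Bose or Fermi distribution. Time derivatives are taken at fixed comoving momentum and volume.

Equations of this form are standard [10,14], and we derive them in Appendix A. They hold at order $Y^2$ when the plasma relaxes quickly compared with the singlet rates and the expansion. Isotropy makes $f$ diagonal in helicity. Its off-diagonal sneutrino entries need to be kept only when the two sneutrinos are almost degenerate.

## III. Cancellation of Contributions from Decays and Scatterings

### A. The produced charge on the CTP

We first work directly with the Hamiltonian, without using Eqs. (8). Let $Q$ be one of the $Q_\alpha$, and consider the evolution from time $-\tau$ to time $\tau$. In the interaction picture of $H_0$,

$$
U={\rm T}\exp\Big(-i\int_{-\tau}^{\tau}dt\,V(t)\Big)\equiv1+iR. \tag{9}
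$$

Let $\varrho$ be the initial density operator in this picture. It is the state that the system would have at the midpoint $t=0$ if $V$ were absent. We assume only that $[\varrho,Q]=0$.

The operators $U$ and $U^\dagger$ form the two branches of the CTP, and the produced charge is

$$
\delta Q={\rm tr}\big(\varrho\,U^\dagger[Q,U]\big)={\rm tr}\big(\varrho\,R^\dagger[Q,R]\big). \tag{10}
$$

The second equality holds because ${\rm tr}(\varrho[Q,R])=0$.

Now $R=-I+O(V^2)$, with $I=\int_{-\tau}^\tau dt\,V(t)$. Decompose $I=\sum_qI_q$, where $[Q,I_q]=qI_q$. Since $\varrho$ commutes with $Q$, products of components with different $q$ drop out of the trace. This leaves

$$
\delta Q={\rm tr}(\varrho K)+O(V^3),\qquad K=\sum_qq\,I_q^\dagger I_q. \tag{11}
$$

By Eq. (5) and antiunitarity, $\Theta V(t)\Theta^{-1}=V(-t)$. The time interval is symmetric, so $\Theta I\Theta^{-1}=I$. As $\Theta$ reverses $Q$, it follows that $\Theta I_q\Theta^{-1}=I_{-q}$, and hence $\Theta K\Theta^{-1}=-K$.

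Conjugation with $\Theta$ takes a trace to its complex conjugate, and ${\rm tr}(\varrho K)$ is real. With $\bar\varrho=\Theta\varrho\Theta^{-1}$, we thus have ${\rm tr}(\varrho K)=-{\rm tr}(\bar\varrho K)$, or

$$
\boxed{\;\delta Q=\tfrac12\,{\rm tr}\big[(\varrho-\bar\varrho)K\big]+O(V^3).\;} \tag{12}
$$

At second order, charge is produced only by the CPT-odd part of the unperturbed state at the midpoint of the interval. No expansion in the interactions of $H_0$ has been made. The argument is unchanged if $V$ is multiplied by a smooth switching function that is even in time. The way time reversal enters is familiar from the Onsager–Casimir relations [15].

If the initial state is CPT symmetric and commutes with $H_0$, it is still CPT symmetric at the midpoint. The second-order term then vanishes for every $\tau$.

For soft leptogenesis, take the product of the exact MSSM Gibbs state at $\mu_\alpha=0$ and an arbitrary mixture of singlet occupation-number states. CPT preserves momenta, reverses helicities and maps each real sneutrino to itself. This state therefore meets both conditions, provided it is symmetric under reversal of the neutrino helicities. Odd orders in $Y$ are absent, because the symmetry $N\to-N$, $Y_\alpha\to-Y_\alpha$, $A_\alpha\to-A_\alpha$ leaves the state invariant. We obtain

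$$
\delta Q_\alpha=O(Y^4)\qquad\text{for every flavour } \alpha. \tag{13}
$$

This result includes all the vertex and wave-function cuts of Ref. [6]. It also includes thermal masses and widths, multiple scattering, sphalerons and any number of insertions of CP-violating MSSM parameters. The Gibbs state may be replaced by any other stationary CPT-symmetric state that commutes with the charges.

### B. Evolution over many lifetimes

Equation (13) is a statement at fixed order in $Y$. We now show that the cancellation persists when the powers of $Y^2t$ are resummed in an expanding background.

CPT maps the plasma at $\mu$ to the plasma at $-\mu$. For any operator $Z$, therefore,

$$
\langle Z\rangle_\mu=\big\langle(\Theta Z\Theta^{-1})^\dagger\big\rangle_{-\mu}. \tag{14}
$$

Let $\bar r$ denote the CPT image of the mode $r$. Invariance of Eq. (6) gives $\Theta J^+_{r\alpha}\Theta^{-1}=J^-_{\bar r\alpha}$. For neutrinos this holds up to a phase, which cancels in the diagonal rates. Using Eq. (14) and time-translation invariance,

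$$
\langle J_r^{+\dagger}(t)J_s^+(0)\rangle_\mu=\langle J_{\bar s}^{-\dagger}(0)J^-_{\bar r}(-t)\rangle_{-\mu}=\langle J_{\bar s}^{-\dagger}(t)J^-_{\bar r}(0)\rangle_{-\mu}.
$$

The same steps apply to the opposite ordering, so that

$$
(\Gamma^+_\alpha)_{rs}(\mu)=(\Gamma_\alpha^-)_{\bar s\bar r}(-\mu). \tag{15}
$$

Consider Eqs. (8) without sneutrino coherence, at a moment when $\mu_\alpha=0$ and $f_r=f_{\bar r}$. By Eq. (15), the modes $r$ and $\bar r$ have the same total rate, so that $\dot f_r=\dot f_{\bar r}$. The integrand of Eq. (8b) is

$$
\sum_r\big[(\Gamma_\alpha^+)_{rr}-(\Gamma^+_\alpha)_{\bar r\bar r}\big](f_r-f_r^{\rm eq})=0.
$$

The conditions $q_\alpha=0$ and $f_r=f_{\bar r}$ are thus preserved by the full nonlinear equations. This is true for every temperature history, however far the singlets are from equilibrium. Sneutrino coherence is the only source of asymmetry left in Eqs. (8).

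## IV. Contribution from Sneutrino Mixing

### A. Extracting the CP-violating source

We now take $B\ll M$ and evaluate the source term, that is, Eq. (8b) at $\mu_\alpha=0$. For scalar operators, define

$$
\rho_{OO'}(k)=\tfrac12\int d^4x\,e^{ikx}\langle[O(x),O'^\dagger(0)]\rangle.
$$

Then $(\Gamma_\alpha^+)_{rs}=\rho_{O_{r\alpha}O_{s\alpha}}/\omega$, and Eq. (15) says that $\Gamma^-_\alpha$ is the transpose of $\Gamma_\alpha^+$. In terms of Pauli matrices,

$$
\Gamma^\pm_\alpha=\tfrac12\big(\gamma_\alpha+\mathbf c_\alpha\cdot\boldsymbol\sigma\pm d_\alpha\sigma_2\big),\qquad \mathbf c_\alpha=(c_{\alpha1},0,c_{\alpha3}). \tag{16}
$$

Inserting Eq. (4) gives

$$
\gamma_\alpha=\frac{\rho_{\mathcal A_\alpha\mathcal A_\alpha}+\rho_{\mathcal B_\alpha\mathcal B_\alpha}}{\omega},\qquad
d_\alpha=\frac{\rho_{\mathcal A_\alpha\mathcal A_\alpha}-\rho_{\mathcal B_\alpha\mathcal B_\alpha}}{\omega},\qquad
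c_{\alpha3}-ic_{\alpha1}=\frac{2\rho_{\mathcal A_\alpha\mathcal B_\alpha}}{\omega}. \tag{17}
$$

By the Kubo–Martin–Schwinger (KMS) relation, $\Gamma^+_\alpha$ is $1-e^{-\omega/T}$ times a matrix of Wightman functions, which is positive semidefinite. Hence

$$
\gamma_\alpha\ge\sqrt{\mathbf c_\alpha^2+d_\alpha^2}. \tag{18}
$$

CPT also makes $\Omega$ real and symmetric (Appendix A). Its traceless part is therefore $\frac12\mathbf w\cdot\boldsymbol\sigma$ with $w_2=0$. The length $w=|\mathbf w|=|B|M/\omega+O(Y^2)$ is the oscillation frequency.

Set $\gamma=\sum_\alpha\gamma_\alpha$, $\mathbf c=\sum_\alpha\mathbf c_\alpha$ and $f-f^{\rm eq}=n_0+\mathbf n\cdot\boldsymbol\sigma$. Equations (8) become

$$
\dot n_0=-\gamma n_0-\mathbf c\cdot\mathbf n-\dot f^{\rm eq},\qquad
\dot{\mathbf n}=\mathbf w\times\mathbf n-\gamma\mathbf n-n_0\mathbf c,\qquad
S_\alpha=2d_\alpha n_2, \tag{19}
$$

where $S_\alpha$ is the source per momentum mode.

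As in resonant leptogenesis [16], we define the asymmetry by $S_\alpha=\varepsilon_\alpha(-2\dot f^{\rm eq})$ in the quasi-stationary regime, where $\dot n_0$ and $\dot{\mathbf n}$ are negligible. The same $\varepsilon_\alpha$ is the charge produced per sneutrino when an equal, incoherent excess of both species decays in a static plasma. Indeed, integrating Eqs. (19) over time in that situation gives the same linear system.

The equation for $\mathbf n$ is solved by

$$
\mathbf n=-n_0\,\frac{\gamma^2\mathbf c+\gamma\,\mathbf w\times\mathbf c+(\mathbf w\cdot\mathbf c)\,\mathbf w}{\gamma(\gamma^2+w^2)}. \tag{20}
$$

Only the cross product has a second component. Substituting into the equation for $n_0$, we find

$$
\varepsilon_\alpha=-\frac{\gamma\,d_\alpha\,(\mathbf w\times\mathbf c)_2}{(\gamma^2+w^2)(\gamma^2-\mathbf c^2)+|\mathbf w\times\mathbf c|^2}. \tag{21}
$$

All MSSM phases, including those of the gaugino masses, enter through the correlators in this formula.

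As a check, take sneutrinos at rest in a free plasma, with real $Y_\alpha$, $|A_\alpha|\ll |Y_\alpha| M$ and $B\gg\gamma$. Then $\rho_{XX}=r_B/(8\pi)$, where $r_B=\coth(M/4T)$ is the Bose enhancement factor, and

$$
\varepsilon_\alpha\simeq\frac{d_\alpha}{\gamma}\,\frac{r_B}{4\pi B}\sum_\beta Y_\beta\,{\rm Im}A_\beta. \tag{22}
$$

This agrees with Eq. (18) of Ref. [11] in the same limit. It corresponds to a source of order $Y^4$, so the order in Eq. (13) cannot be raised.

### B. Upper bound

Define $u_\alpha=\sqrt{\gamma_\alpha^2-\mathbf c_\alpha^2}$ and $u=\sqrt{\gamma^2-\mathbf c^2}$. The vector $(u_\alpha,\mathbf c_\alpha)$ has Euclidean length $\gamma_\alpha$. The triangle inequality therefore gives $(\sum_\alpha u_\alpha)^2+\mathbf c^2\le\gamma^2$. Together with Eq. (18), this implies

$$
\sum_\alpha|d_\alpha|\le\sum_\alpha u_\alpha\le u. \tag{23}
$$

With $s=|\mathbf w\times\mathbf c|$, the denominator of Eq. (21) obeys

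$$
(\gamma^2+w^2)u^2+s^2\ge2us\sqrt{\gamma^2+w^2}.
$$

The moduli of the numerators sum to at most $\gamma us$. If $us=0$, the source vanishes. In all cases, therefore,

$$
\boxed{\;\sum_\alpha|\varepsilon_\alpha|\le\frac{\gamma}{2\sqrt{\gamma^2+w^2}}.\;} \tag{24}
$$

The bound holds for each momentum and to all orders in the MSSM couplings. It cannot be improved using CPT and positivity alone. For any $w>0$, equality is reached with a single flavour, $\mathbf c\perp\mathbf w$, $d=u$ and $|\mathbf c|/u=\sqrt{\gamma^2+w^2}/w$.

The scaling with width over mass splitting is familiar from one-loop asymmetries in the vacuum [17]. Equation (24) shows that no plasma effect within Eqs. (8) can overcome it. The bound also covers flavour asymmetries of opposite signs and the nonthermal CP violation of Ref. [11].

For illustration, take $T\lesssim M=1$ TeV, $|A_\alpha|\lesssim|Y_\alpha|M$, and a seesaw mass $\sum_\alpha|Y_\alpha|^2(174\,{\rm GeV})^2/M\lesssim0.1$ eV. The width is then at most a few times $10^{-10}$ GeV. For $B=100$ GeV, the bound is of order $10^{-12}$. Thermal leptogenesis requires $\varepsilon\gtrsim10^{-7}$, which is possible only if $B$ is below a few MeV.

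## V. Cancellation of Thermal Corrections to the Mixing Source

By Eq. (21), the mixing source is proportional to $d_\alpha$. We now neglect the soft terms and the Higgsino mass in this quantity, taking them to be much smaller than $T$. Their effects, discussed in Ref. [11], must be added separately. With the flavour index on the operators suppressed,

$$
\Delta_\alpha\equiv\frac{d_\alpha}{\gamma_\alpha}=\frac{\rho_{FF}-k^2\rho_{XX}}{\rho_{FF}+k^2\rho_{XX}}\bigg|_{k^2=M^2}. \tag{25}
$$

In the vacuum, $\rho_{FF}=k^2\rho_{XX}=k^2/(8\pi)$ at lowest order. For a sneutrino at rest in a free plasma, the two terms are multiplied by $\tanh(M/4T)$ and $\coth(M/4T)$, respectively. This gives $\Delta_\alpha=-1/\cosh(M/2T)$.

This factor is exponentially small for $T\ll M$, whereas interactions generate powers of $T/M$. A term $g^2T^2/M^2$, where $g$ stands for any gauge or Yukawa coupling of the MSSM, would be comparable to it already at $M/T\simeq10$. Such a term does occur in the width of a singlet neutrino in the Standard Model, with the Higgs self-coupling in place of $g^2$ [18].

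### A. Terms of order $T^2/M^2$

For $T\ll M$ and $|\mathbf k|\lesssim M$, the power corrections follow from the operator product expansion (OPE) [13]. An operator of dimension $n$ contributes to $\Delta_\alpha$ at order $(T/M)^n$.

Let $\delta_1$ and $\delta_2$ be the graded commutators with the two left-handed supercharges. They anticommute. We normalize them so that $\delta_1\delta_2$ maps the lowest component of a chiral superfield to its highest component. Then

$$
\delta_1\delta_2X=F,\qquad \delta_1\delta_2F^\dagger=-\Box X^\dagger.
$$

The second relation holds because $F^\dagger$ is the lowest component of the chiral superfield $-\frac14\bar D^2\Phi^\dagger$. The Leibniz rule now gives, at separated points,

$$
F(x)F^\dagger(y)+X(x)\,\Box X^\dagger(y)=\delta_1\big[(\delta_2X)(x)\,F^\dagger(y)\big]+\delta_2\big[X(x)\,(\delta_1F^\dagger)(y)\big]. \tag{26}
$$

In momentum space, the left-hand side is the combination in the numerator of Eq. (25). Apply the OPE inside the square brackets. It follows that every operator contributing to $\Delta_\alpha$ is the supersymmetry variation of a gauge-invariant fermionic operator. In particular, the unit operator is absent.

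Operators of odd dimension do not contribute either. The massless Lagrangian is invariant when all scalars are multiplied by $-1$ and all left-handed fermions by $i$. A bosonic operator of dimension $n$ and tensor rank $j$ acquires a factor $(-1)^{n+j}$, while $FF^\dagger$ and $XX^\dagger$ are invariant. In perturbation theory, odd dimension therefore requires odd rank. Hermitian tensors of odd rank are odd under CPT and have zero expectation value at $\mu_\alpha=0$.

An operator of dimension two must be the variation of a gauge-invariant fermion of dimension $3/2$. The only such MSSM field is the bino. Its variation contains the hypercharge field strength, whose expectation value vanishes by isotropy, and the auxiliary field

$$
D_Y=-g_1\sum_iy_i\,\phi_i^\dagger\phi_i,
$$

where $y_i$ are the hypercharges. All other combinations of the condensates $\langle\phi_i^\dagger\phi_i\rangle\sim T^2$ thus cancel in $\Delta_\alpha$, to all orders.

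The contribution of $D_Y$ is suppressed in two ways.

- A constant $D_Y$ shifts the squared scalar masses in proportion to $g_1y_iD_Y$. At lowest order this affects only $\rho_{XX}$, through the sum of the squared slepton and Higgs masses. Since $y_L+y_{H_u}=0$, the coefficient of $D_Y$ is at most of order $g_1g^2$.
- The free value $\langle\phi_i^\dagger\phi_i\rangle=T^2/12$ drops out of $\langle D_Y\rangle$, because $\sum_iy_i=0$. The first correction is due to screening and is of relative order $g$, so $\langle D_Y\rangle=O(g_1gT^2)$.

The $T^2/M^2$ term in $\Delta_\alpha$ is therefore at most of order $g^5$.

### B. Terms of order $T^4/M^4$

Let $\Pi_F$ and $\Pi_X$ be the retarded correlators whose imaginary parts are $\rho_{FF}$ and $\rho_{XX}$. Their lowest-order thermal parts come from forward scattering off plasma particles:

$$
\delta\Pi_X=-\sum_j\int_p\frac{2k^2f_{\phi_j}}{k^4-4(k\cdot p)^2},\qquad
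\delta\Pi_F=\sum_j\int_p\frac{8(k\cdot p)^2f_{\psi_j}}{k^4-4(k\cdot p)^2}. \tag{27}
$$

Here $\int_p=\int d^3p/[(2\pi)^32|\mathbf p|]$, and $j$ runs over the four components of $L_\alpha$ and $H_u$.

Let $\mathcal E_i^{\mu\nu}$ be the traceless stress tensor of the supermultiplet $i$. For free fields it equals $4\sum_{j\in i}\int_pp^\mu p^\nu(f_{\phi_j}+f_{\psi_j})$. Expanding Eq. (27) at large $k$ gives

$$
\delta\Pi_F-k^2\delta\Pi_X={\rm const}+\frac{2k_\mu k_\nu}{k^4}\big(\mathcal E_L+\mathcal E_{H_u}\big)^{\mu\nu}+\dots \tag{28}
$$

The constant is a contact term. Pure powers of $k$ have no imaginary part at $k^2=M^2$, so we need the logarithms at the next order.

The product $Y_\alpha\Phi_\alpha$ is renormalization-group invariant at leading order in $Y$. Thus $|Y_\alpha|^2(\Pi_F-k^2\Pi_X)$ is independent of the renormalization scale $\Lambda$, up to contact terms. Once the equations of motion are used, the tensors in Eq. (28) are the only dimension-four operators with a coefficient of order $g^0$. They have spin two and do not mix with scalar operators.

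The logarithms of order $g^2$ are therefore obtained by evaluating $|Y_\alpha|^2(\mathcal E_L+\mathcal E_{H_u})$ at $\Lambda^2=-k^2$. With ${\rm Im}\ln(-k^2-i0)=-\pi$, we find

$$
\rho_{FF}-k^2\rho_{XX}=-\frac{2\pi k_\mu k_\nu}{k^4}\,\frac1{|Y_\alpha|^2}\,\frac{d}{d\ln\Lambda^2}\Big[|Y_\alpha|^2\big(\mathcal E_L+\mathcal E_{H_u}\big)^{\mu\nu}\Big]. \tag{29}
$$

Let $h_t$ and $h_\alpha$ be the top and charged-lepton Yukawa couplings, and neglect the Yukawa couplings of the lighter up-type quarks. Let $G=3g_2^2+g_1^2$, with $g_1$ normalized so that $y_L=-1/2$. Each component of a supermultiplet has the energy density $e_0=\pi^2T^4/8$, so $\mathcal E^{00}_L+\mathcal E^{00}_{H_u}=4e_0$. The required derivatives are

$$
16\pi^2\frac{d\ln|Y_\alpha|^2}{d\ln\Lambda^2}=3h_t^2+h_\alpha^2-G,\qquad
16\pi^2\frac{d\,(\mathcal E^{00}_L+\mathcal E^{00}_{H_u})}{d\ln\Lambda^2}=-2Ge_0. \tag{30}
$$

The first is the usual one-loop running of the Yukawa coupling. The second is derived in Appendix B.

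For an isotropic plasma, $k_\mu k_\nu\mathcal E^{\mu\nu}=(\omega^2+\mathbf k^2/3)\mathcal E^{00}$. Dividing Eq. (29) by the vacuum denominator $M^2/(4\pi)$ of Eq. (25) gives

$$
\boxed{\;\Delta_\alpha\big|_{\rm power}=\frac{\pi^2}{8}\,\kappa_\alpha\,\frac{(\omega^2+\mathbf k^2/3)\,T^4}{M^6},\qquad\kappa_\alpha=9g_2^2+3g_1^2-6h_t^2-2h_\alpha^2.\;} \tag{31}
$$

The corrections are of relative order $g^2$ and $T^2/M^2$. In addition there are exponentially small terms and the possible $g^5T^2/M^2$ term. In Appendix C, we check that the same method reproduces the known Standard Model result.

The customary treatment inserts thermal masses into tree-level phase-space factors, as in Eqs. (28)–(30) of Ref. [4]. With scalar masses satisfying $m_B^2=2m_F^2$, the $T^2/M^2$ terms cancel there as well. However, the remainder is of order $g^4T^4/M^4$, so that treatment misses Eq. (31).

For $|\kappa_\alpha|=1$ and a sneutrino at rest, Eq. (31) is about one per cent of the free result at $M/T=10$. It overtakes the free result at $M/T\simeq27$. Power corrections are thus small at the temperatures typical of strong washout. In colder plasmas they dominate the thermal part of the source, and they reverse its sign if $\kappa_\alpha>0$.

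## VI. Relation to RIS Subtraction

Insert exact eigenstates of $H_0$ into Eq. (11), for a stationary state with probabilities $p_m$. At large $\tau$, the production rate is

$$
\dot Q=2\pi\sum_{m,n}p_m\,(Q_n-Q_m)\,|V_{nm}|^2\,\delta(E_n-E_m). \tag{32}
$$

CPT pairs each transition with one that has the same weight and the opposite change of charge. All rescattering in the plasma is already contained in the eigenstates, so nothing has to be subtracted.

In the Boltzmann approach, this sum is split into decays, inverse decays and scatterings of quasiparticles. The pairing is then hidden. It is recovered only when all cuts, statistical factors and RIS subtractions are included, as in Refs. [6,8].

Equation (12) also shows which mechanisms remain possible.

- **Non-stationary states.** If a particle that is out of equilibrium decays through charge-conserving interactions, the state evolves under $H_0$ and generally $\varrho\neq\bar\varrho$ at the midpoint. A second-order asymmetry is then allowed. This is the known exception to the Nanopoulos–Weinberg theorem [19]. The expansion of the Universe also disturbs the plasma, by an amount proportional to the Hubble rate times the relaxation time. This effect is neglected in Eqs. (8).
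- **Enhanced terms of order $Y^4$.** Sneutrino mixing is one example. Others arise when the plasma contains slowly relaxing modes, as in the absence of equilibrium between superpartners [20] or in the lepton-flavour coherence mechanism of Ref. [21]. The bound (24) assumes a rapidly relaxing plasma and does not cover these cases.

We have not calculated the non-resonant terms of order $Y^4$.

## VII. Conclusions

The cancellation found in Ref. [6] follows from an operator identity. At second order in the singlet couplings, a stationary CPT-symmetric state produces no asymmetry in any conserved flavour, at any time and at any order in the MSSM interactions. Within the kinetic equations, this remains true over many singlet lifetimes unless the sneutrinos develop coherence.

The asymmetry generated by that coherence is given by Eq. (21) and bounded by Eq. (24). For electroweak-scale singlets with seesaw-sized couplings, the bound requires a $B$-term far below the other soft masses, whatever the phases.

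The thermal part of the mixing source is subject to a second cancellation, which is due to supersymmetry. Its leading power correction is Eq. (31). The coefficient of the possible fifth-order $D$-term remains to be determined.

## Appendix A: Derivation of the Kinetic Equations

With $J_r=\sum_{\alpha,\pm}J^\pm_{r\alpha}$, Eq. (6) gives the Heisenberg equation $\dot a_r=-i\omega_ra_r-iJ_r^\dagger$. To first order in $V$, the plasma responds as

$$
J_r^\dagger(t)=\xi_r(t)-i\int^tdt'\,\big\langle[J_r^\dagger(t),J_s(t')\}\big\rangle\,a_s(t'), \tag{A1}
$$

where $\xi_r$ is the unperturbed operator and rapidly oscillating terms have been dropped.

The correlator decays on the plasma time scale, over which $a_s(t')\simeq e^{i\omega(t-t')}a_s(t)$. Hence

$$
\dot a=-\big(i\Omega+\tfrac12\Gamma\big)a-i\xi,\qquad\Gamma=\sum_{\alpha,\pm}\Gamma^\pm_\alpha. \tag{A2}
$$

Interference terms between different channels $(\alpha,\pm)$ vanish by charge conservation. The KMS relation fixes the noise:

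$$
\int dt\,e^{i\omega t}\langle\xi_s^\dagger(0)\xi_r(t)\rangle=\sum_{\alpha,\pm}(\Gamma^\pm_\alpha)_{rs}\,f^{\rm eq}(\omega\mp\mu_\alpha). \tag{A3}
$$

Equations (A2) and (A3) give Eq. (8a). Each singlet absorbed in the channel $(\alpha,\pm)$ changes $Q_\alpha$ by $\pm1$. Taking the trace of Eq. (8a) channel by channel therefore gives Eq. (8b).

For sneutrinos, the dispersive correction to $\Omega$ comes from the retarded correlator of the Hermitian operators $\sum_\alpha(O_{r\alpha}+O_{r\alpha}^\dagger)$. At $\mu_\alpha=0$, Eq. (14) makes this correlator symmetric in $r$ and $s$. The quartic terms in $V$ add a mass matrix for real fields, which is also symmetric. Thus the Hermitian matrix $\Omega$ is real and symmetric.

## Appendix B: Evolution of the Stress Tensors

The one-loop evolution of the spin-two operators is given by the second moments of the supersymmetric splitting functions [22]. Consider a chiral multiplet $(\phi,\psi)$ with Casimir $C$ and Dynkin index $S$, and a vector multiplet $(A,\lambda)$.

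The table lists the kernels per unit $\ln\Lambda^2$, in units of $g^2/(16\pi^2)$. The first daughter has momentum fraction $x$. The last column is the rate at which momentum passes from one multiplet to the other.

| Splitting | Kernel | Momentum transferred |
|---|---|---|
| $\psi\to A\,\psi$ | $2C[1+(1-x)^2]/x$ | $8C/3$ |
| $\psi\to\lambda\,\phi$ | $2C(1-x)$ | $C/3$ |
| $\phi\to A\,\phi$ | $4C(1-x)/x$ | $2C$ |
| $\phi\to\lambda\,\psi$ | $2C$ | $C$ |
| $A\to\psi\,\bar\psi$ | $S[x^2+(1-x)^2]$ | $2S/3$ |
| $A\to\phi\,\phi^\dagger$ | $2Sx(1-x)$ | $S/3$ |
| $\lambda\to\psi\,\phi^\dagger$ | $2S(1-x)$ | $S$ |

The fermion and the scalar each lose momentum at the rate $3C$. The gauge boson and the gaugino each supply it at the rate $S$. The supermultiplet sums therefore evolve as

$$
16\pi^2\frac{d\mathcal E_i}{d\ln\Lambda^2}\bigg|_{\rm gauge}=\sum_ag_a^2\big[-3C_a(i)\,\mathcal E_i+S_a(i)\,\mathcal E_{V_a}\big]. \tag{B1}
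$$

In equilibrium, $\mathcal E_i^{00}=n_ie_0$ and $\mathcal E_{V_a}^{00}=n_ae_0$, where $n_i$ and $n_a$ are the dimensions of the representation and of the gauge group. Since $S_an_a=C_an_i$, the right-hand side of Eq. (B1) equals $-2n_ie_0\sum_ag_a^2C_a(i)$. For both $L_\alpha$ and $H_u$, we have $n_i=2$ and $\sum_ag_a^2C_a=G/4$. Each contributes $-Ge_0$.

Next consider a Yukawa coupling between multiplets $i$, $j$ and $l$. Both members of multiplet $i$ split at the same total rate $\eta_i$, which is the contribution of this coupling to its anomalous dimension. On average, the momentum is shared equally between the two daughter multiplets. Thus

$$
\frac{d\mathcal E_i}{d\ln\Lambda^2}\bigg|_{\rm Yukawa}=-\eta_i\mathcal E_i+\tfrac12\eta_j\mathcal E_j+\tfrac12\eta_l\mathcal E_l. \tag{B2}
$$

The product $\eta_in_i$ is the same for all three multiplets. It equals $6h_t^2/(16\pi^2)$ for the top coupling and $2h_\alpha^2/(16\pi^2)$ for the lepton coupling. Hence Eq. (B2) vanishes in equilibrium. Quartic scalar couplings do not renormalize spin-two operators at one loop. This proves the second relation in Eq. (30).

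## Appendix C: Comparison with the Standard Model

For a singlet neutrino in the Standard Model, the spin-summed self-energy has the vacuum spectral function $k^2/(8\pi)$. Up to a constant, its thermal part is the sum of $\delta\Pi_F$ for the leptons and $k^2\delta\Pi_X$ for the Higgs bosons. Equation (29) therefore applies with $\mathcal E_L+\mathcal E_{H_u}$ replaced by $\mathcal E_\ell-\mathcal E_H$.

Let $e=\pi^2T^4/30$. The energy densities are $7e/2$ for the lepton doublet, $4e$ for the Higgs doublet, $21e/4$ for $t_R$, $21e/2$ for the quark doublet and $2e$ for each gauge boson.

For the gauge terms we use the table without superpartners. The top coupling gives splitting rates $3h_t^2$, $h_t^2$ and $h_t^2/2$ for the Higgs doublet, $t_R$ and the quark doublet, in units of $1/(16\pi^2)$. A splitting quark passes $2/3$ of its momentum to the Higgs boson. Then

$$
16\pi^2\frac{d\mathcal E_\ell^{00}}{d\ln\Lambda^2}=-\tfrac53Ge,\qquad
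16\pi^2\frac{d\mathcal E_H^{00}}{d\ln\Lambda^2}=-\tfrac53Ge-5h_t^2e. \tag{C1}
$$

With $16\pi^2\,d\ln|Y|^2/d\ln\Lambda^2=3h_t^2-3G/4$, the $T^4$ correction to the width at rest is

$$
\frac{\delta\Gamma}{\Gamma}=-\frac{e}{M^4}\Big(\frac38G+\frac72h_t^2\Big)=-\Big(\frac{\pi^2}{80}\,G+\frac{7\pi^2}{60}\,h_t^2\Big)\frac{T^4}{M^4}. \tag{C2}
$$

Both coefficients agree with the diagrammatic calculations of Ref. [18].
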